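# Homogeneous nucleation in large volumes by averaging over the background

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bovier, den Hollander and Spitoni stated sharp asymptotics for the mean nucleation time of Glauber and Kawasaki dynamics in large volumes. I give an elementary proof based on one observation: the equilibrium potential, averaged over everything far from a droplet, is asymptotically constant along paths that stay below the saddle. The theorems are not correct as printed, so I prove corrected versions and give counterexamples. The main correction is that the Kawasaki prefactor contains the binding energy $U$, not the activity $\Delta$. Section 1.4 lists the cases I do not settle.

## 1. Setting and results

### 1.1 Notation

All limits are taken as $\beta\to\infty$, and $\Lambda$ is a square torus with $|\Lambda|\to\infty$. A configuration is the set $\sigma$ of plus spins or particles, and its *clusters* are its connected components. Writing $p$ for the perimeter, put
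$$E(\sigma)=\tfrac U2\,p(\sigma)-h|\sigma|,\qquad w=e^{-\beta E},\qquad \Delta=2U-h,\qquad \rho=e^{-\beta\Delta},$$
where $0<h<U$ and $\lambda=U/h\notin\mathbb N$. A move $\sigma\to\sigma'$ has rate $e^{-\beta[E(\sigma')-E(\sigma)]_+}$.

- *Glauber* moves add or remove one site. The Ising coupling is $J=U/2$.
- *Kawasaki* moves take a particle to a vacant neighbouring site. There are $n=\lceil\rho|\Lambda|\rceil$ particles, and $n\to\infty$.

Let $\ell=\lceil\lambda\rceil$ and $k=\ell(\ell-1)+1$. The letter $Q$ denotes an $(\ell-1)\times\ell$ rectangle; rectangles may have either orientation. A *critical droplet* is $Q$ with one site attached to any side. Its energy is
$$\Gamma=2U\ell-hk=E(Q)+U-h .$$

A move $e=\{\sigma,\sigma'\}$ has conductance $c(e)=w(\sigma)\wedge w(\sigma')$, and $\mathcal E(f)=\sum_e c(e)(\nabla_e f)^2$. For disjoint sets $A,B$, let $\psi$ be the probability of hitting $A$ before $B$. Let $\bar\tau(A,B)$ be the mean hitting time of $B$ from the last-exit biased law on $A$. This law is proportional to $-w\,\mathcal L\psi$, where $\mathcal L$ is the generator.

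I use two standard facts about reversible chains [3, Ch. 7]. First,
$$\operatorname{cap}(A,B)=\min\{\mathcal E(f):f|_A=0,\ f|_B=1\},$$
with minimizer $1-\psi$. Second,
$$\bar\tau(A,B)=\frac{\sum_\sigma w(\sigma)\psi(\sigma)}{\operatorname{cap}(A,B)},\qquad w(A)\le\sum_\sigma w(\sigma)\psi(\sigma)\le w(B^c).\tag{1}$$
The positive constants $C,\delta$ may change from line to line.

### 1.2 Previous results

For a fixed box, the exponential rates are due to [10, 8] and the prefactors to [6, 4]. For growing boxes, the only derivation of prefactors I know is that of Bovier, den Hollander and Spitoni [5], also presented in [3]. Baldassarri et al. [1] obtain the exponential order of the Kawasaki time from a restricted Gibbs measure, without a prefactor. I refer to the arXiv version of [5].

**Glauber.** The closure $[\sigma]$ is obtained by repeatedly adding sites with at least two occupied neighbours. Fix $b\in\{\ell,\ell+1\}$. Call $\sigma$ *subcritical*, and write $\sigma\in\mathcal S=\mathcal S^b$, if every cluster of $[\sigma]$ fits in an $(\ell-1)\times b$ rectangle. Let $\mathcal C$ consist of the configurations outside $\mathcal S$ that are one move from $\mathcal S$. Let $\mathcal D_M$ consist of those whose closure contains an $M\times M$ square. Put
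$$T=e^{\beta\Gamma}/|\Lambda|,\qquad N_1=4\ell,\qquad N_2=\tfrac43(2\ell-1).$$
In [5], $b=\ell$, $T\to\infty$, and $A$ is one of a list of subsets of $\mathcal S$ with $w(A)\sim w(\mathcal S)$. The stated mean times are $T/N_1$ to reach $\mathcal S^c$, and $T/N_2$ to reach $\mathcal S^c\setminus\mathcal C$ or $\mathcal D_M$, for $\ell\le M\le2\ell-1$.

**Kawasaki.** A $k$-site subset of $\mathbb Z^2$ is *reachable* if Kawasaki moves join it to a critical droplet through sets of energy at most $\Gamma+U$. Following [4], it is *protocritical* if in addition its energy is $\Gamma$. Let $N$ be the number of protocritical droplets up to translation, and let $\hat\Gamma=\Gamma+\Delta$. Here $\mathcal D_M$ consists of the configurations containing an occupied $M\times M$ square.

In [5], $L_\beta^2=e^{\beta(\Delta-o(1))}=o(1/\rho)$, and $\mathcal S_L$ is the set where no box of side $L_\beta$ holds more than $L$ particles. The set $\tilde{\mathcal C}$ describes a free particle travelling through such a box towards a protocritical droplet. The set $\mathcal C^+$ describes its arrival at distance 2. For $|\Lambda|e^{-\beta\hat\Gamma}\to0$ and $w(\mathcal S_L)\sim w(\mathcal S_k)$, the stated mean time from $\mathcal S_L$ is
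$$\frac{\beta\Delta}{4\pi N|\Lambda|}\,e^{\beta\hat\Gamma},$$
both to reach $(\mathcal S_k^c\setminus\tilde{\mathcal C})\cup\mathcal C^+$ and to reach $\mathcal D_M$, for $\ell\le M\le2\ell-1$.

I use $\hat\Gamma$ and $N$ with the meanings given to them in [5], because the closed formulas there are inaccurate. The bond count in the energy should contain $\ell(\ell-2)$, as in [1]. The formula for $N$ gives 24 at $\ell=3$, but only 22 seven-site shapes have perimeter 12.

### 1.3 Results

**Theorem 1 (Glauber).** Let $T\to\infty$, and let $A\subset\mathcal S$ be any set with $w(A)\sim w(\mathcal S)$.

**(a)** $\bar\tau(A,\mathcal S^c)\sim T/\kappa_1$, where $\kappa_1=N_1$ if $b=\ell+1$, and $\kappa_1=8\ell-4$ if $b=\ell$.

**(b)** $\bar\tau(A,\mathcal S^c\setminus\mathcal C)\sim T/\kappa_2$, where $\kappa_2=N_2$ if $b=\ell+1$, and $\kappa_2=\frac{16}3(\ell-1)$ if $b=\ell$.

**(c)** If $Te^{-\beta(U-h)}\to\infty$, then $\bar\tau(A,\mathcal D_M)\sim T/N_2$ for every fixed $M>\ell$, and $\bar\tau(A,\mathcal D_\ell)\sim T/N_1$.

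If $\ell=2$, replace $N_2$ and $\kappa_2$ by $8/3$.

For Kawasaki dynamics, let $\mathcal T$ consist of the $n$-particle configurations in which every cluster is reachable or has fewer than $k$ sites. Let $d(Y)$ be the length of the diagonal of the smallest axis-parallel rectangle containing $Y$. Put
$$D(\sigma)=\min\{d(Y):Y\subset\sigma,\ |Y|=k+1\},\qquad r_0=e^{\beta U/2},\qquad \hat T=\frac{\beta U}{4\pi N|\Lambda|}\,e^{\beta\hat\Gamma}.$$

**Theorem 2 (Kawasaki).** Let $A\subset\mathcal T\cap\{D\ge r_0\}$ be any set with $w(A)\sim w(\mathcal T)$. Such sets exist whenever $|\Lambda|e^{-\beta(\hat\Gamma-U)}\to0$.

**(a)** $\bar\tau(A,B)\sim\hat T$ whenever $\mathcal T^c\subset B\subset\mathcal T^c\cup\{D\le2k\}$. This includes $B=\mathcal T^c\cup\mathcal C^+$.

**(b)** For every fixed $M\ge\ell$, we have $\operatorname{cap}(A,\mathcal D_M)\sim w(\mathcal T)/\hat T$ and $\bar\tau(A,\mathcal D_M)\ge(1-o(1))\hat T$. There is $\delta_0>0$ such that $\bar\tau(A,\mathcal D_M)\sim\hat T$ if $M\le2\ell-3$ and $n\le e^{\delta_0\beta}$.

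### 1.4 What is new, and what is missing

**The simplification.** Both capacity lower bounds follow from averaging and Cauchy–Schwarz. This replaces the Berman–Konsowa principle and the leaking flows of [5]. Equivalence of ensembles becomes a double count, with no cluster expansion. The starting set needs no special form. I use no model-specific result from [5] or from the fixed-volume theory.

**The corrections.** The printed statements fail for the following reasons.

- With $b=\ell$, attaching a site to a *short* side of $Q$ also leaves $\mathcal S$, at the same energy $\Gamma$. So there are $8\ell-4$ exits, not $4\ell$. Taking $b=\ell+1$ restores the printed constants for $\ell\ge3$, in the full volume range.
- A critical droplet with its extra site on a long side already belongs to the Glauber set $\mathcal D_\ell$. For $M>\ell$, the volume condition in Theorem 1(c) is sharp (§5.1).
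- The printed Kawasaki target is reached exponentially sooner than claimed, and the factor $\Delta$ is also wrong for the target $\mathcal D_\ell$ (§5.2). Informally, a protocritical droplet lives for a time $e^{\beta U}$, so it collects its last particle from distance $e^{\beta U/2}$, not $e^{\beta\Delta/2}$.

**Where I fall short.** I do not prove the upper bound on the Kawasaki time $\bar\tau(A,\mathcal D_M)$ for $M\in\{2\ell-2,2\ell-1\}$ or for $n>e^{\delta_0\beta}$. The argument for this bound in [5] treats $\mathcal D_M^c\setminus\mathcal S_k$ as negligible, but that set contains large perforated clusters of very negative energy.

Theorem 2 also covers the sets $\mathcal S_L$ only when $L<k$ and $w(\mathcal S_L)\sim w(\mathcal T)$. This holds for slowly growing $n$ (§5.2). It should not be expected for exponentially large $n$, when even an ideal gas has many overfull boxes. Finally, I make no claim about Kawasaki volumes so large that no admissible $A$ exists, or about the Glauber target $\mathcal D_\ell$ outside the range of Theorem 1(c).

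## 2. Energies

Adding a site with $j$ occupied neighbours changes $E$ by $(2-j)U-h$. Hence every step of the closure lowers the energy and does not raise the perimeter. The clusters of the closure of a finite subset of $\mathbb Z^2$ are rectangles, and
$$E(a\times a')=h\,[\lambda^2-(\lambda-a)(\lambda-a')].\tag{2}$$
In particular, nonempty subcritical sets have energy at least $\Delta$.

A set meeting $a$ rows and $a'$ columns has perimeter at least $2(a+a')$ and at most $aa'$ sites. Therefore
$$E(\xi)\ge E_{|\xi|},\qquad E_m:=U\lceil2\sqrt m\,\rceil-hm .$$
Call $\xi$ *tight* if equality holds. A tight $m$-site set meets exactly $\lceil2\sqrt m\,\rceil$ rows and columns in total, each in an interval. It is connected, because $2\sqrt m+2\sqrt{m'}\ge2\sqrt{m+m'}+1$ for $m,m'\ge1$.

The tight sets with $k-1$ sites are the rectangles $Q$, and $E_k=\Gamma>E_{k-1}$. Since $Us-h\lfloor s^2/4\rfloor$ is strictly increasing for integers $s\le2\ell-1$,
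$$\Delta=E_1<E_2=2\Delta-U<E_m\qquad(3\le m\le k).\tag{3}$$

*Standard growth* starts from the empty set and passes through the rectangles $1\times1$, $1\times2$, $2\times2$, $2\times3$, and so on. Each new row is added as a growing interval along a longest side. By (2), every set in this sequence has energy below $\Gamma$, except the one with $k$ sites.

## 3. Proof of Theorem 1

Write $Z=w(\mathcal S)$. Subsets of subcritical sets are subcritical, and $w$ factorizes over clusters. Hence
$$w\{\sigma\in\mathcal S:\ \xi\text{ is a union of clusters of }\sigma\}\le w(\xi)Z.\tag{4}$$
There are finitely many cluster shapes, so the configurations of $\mathcal S$ that occupy a given site have weight $O(\rho Z)$.

**Lemma 3.** Let $\xi\subset\mathbb Z^2$ be finite and subcritical, and suppose $\zeta=\xi\cup\{x\}$ is not subcritical. Then $E(\zeta)\ge\Gamma$, with equality only if $\xi=Q$ and $x$ is adjacent to it.

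*Proof.* Closing $\xi$ lowers $E(\zeta)$ strictly unless $\xi$ is already closed, so assume it is closed. Then $x$ has at most one neighbour in $\xi$, and $E(\zeta)\ge E(\xi)+U-h$.

If a rectangle of $\xi$ has a side of length at least $\ell$, then (2) gives $E(\xi)\ge E(Q)$, with equality only for $\xi=Q$. The claim follows in this case.

Otherwise the energy per site of $\xi$ is at least $2U/(\ell-1)-h>E(Q)/(k-1)$. So $E(\zeta)>\Gamma$ unless $|\zeta|<k$ and $p(\zeta)<4\ell$. In that remaining case, the offending rectangle $R$ of $[\zeta]$ has sides $a\le\ell-2$ and $a'>b$. The set $\xi$ misses a site in each of the $a$ long rows of $R$. Thus
$$E(\zeta)\ge E(\zeta\cap R)\ge E(R)+h(a-1)=E\big(a\times(a'-1)\big)+U-h>\Gamma.\qquad\square$$

A *gate* is a critical droplet that is not subcritical. Suppose that $u$ removals and $v$ additions of a site lower its energy. All other moves raise it. Summing over gates up to translation gives
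$$\sum u=\kappa_1,\qquad\sum\frac{uv}{u+v}=\kappa_2.\tag{5}$$
Indeed, for $\ell\ge3$ we have $u=1$, while $v=1$ at the two ends of a side and $v=2$ elsewhere. A side of length $s$ therefore contributes $s$ and $(2s-1)/3$ to the two sums. The two orientations have four long sides in total, and the four short sides count only if $b=\ell$. For $\ell=2$ there are four bent gates with $(u,v)=(2,1)$ and, if $b=2$, two straight gates with $(u,v)=(2,0)$.

Each of the $u$ removals gives a rectangle $Q$. Each of the $v$ additions gives a set that stays connected, with the same bounding rectangle, when any one site is deleted. Every configuration containing such a set therefore lies in $\mathcal S^c\setminus\mathcal C$.

### 3.1 Upper bound on the capacity

Fix a large constant $r$. A *gate configuration* is $\zeta\cup\eta$, where $\zeta$ is a gate and $\eta\in\mathcal S$ is at distance greater than $r$ from $\zeta$.

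Consider an exit $\sigma\to\sigma\cup\{x\}$ from $\mathcal S$. Let $\xi$ be the union of the clusters of $\sigma$ that come within $2r$ of $x$. Then $\xi\cup\{x\}$ is not subcritical. Otherwise the rectangle $R\ni x$ of its closure would have sides at most $b$ and would contain every rectangle of $[\sigma]$ within graph distance 2 of it. Then $[\sigma]\cup R$ would be closed and subcritical, a contradiction.

There are finitely many pairs $(\xi,x)$ up to translation. By (4) and Lemma 3, the exits from $\mathcal S$ have total conductance $O(Z/T)$. Those that do not end at a gate configuration have total conductance $o(Z/T)$.

Take $f=0$ on $\mathcal S$, $f=\alpha(\zeta)\in[0,1]$ on gate configurations, and $f=1$ elsewhere. It remains to examine the moves from $\zeta\cup\eta$.

- A move farther than $r$ from $\zeta$ changes $f$ only if $\eta$ leaves $\mathcal S$. Such moves contribute $O(1/T)\,O(Z/T)=o(Z/T)$.
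- There are boundedly many other moves. Backgrounds $\eta$ that come within $r+1$ of $\zeta$ contribute $O(\rho Z/T)$, and uphill moves contribute $o(Z/T)$.

Consequently
$$\mathcal E(f)\le\frac ZT\Big(\sum\big[u\alpha^2+v(1-\alpha)^2\big]+o(1)\Big).$$
Choose $\alpha=1$ for the targets $\mathcal S^c$ and $\mathcal D_\ell$. Choose $\alpha=v/(u+v)$ for the targets $\mathcal S^c\setminus\mathcal C$ and $\mathcal D_M$ with $M>\ell$. By (5), with $i=1$ and $i=2$ respectively,
$$\operatorname{cap}(A,B)\le(\kappa_i+o(1))\,Z/T.\tag{6}$$

### 3.2 Lower bound by averaging

Let $f=1-\psi$ for the target in (a) or (b). Let $\mathcal Y$ consist of the $\eta\in\mathcal S$ that avoid $[-4r,4r]^2$, so that $w(\mathcal Y)\sim Z$. For $\xi\subset[-r,r]^2$ put
$$F(\xi)=\frac1{|\Lambda|\,w(\mathcal Y)}\sum_{x\in\Lambda}\sum_{\eta\in\mathcal Y}w(\eta)\,f\big(x+(\xi\cup\eta)\big).$$
Take any family of moves $e$ in $[-r,r]^2$, no two of which are translates. The moves $x+(e\cup\eta)$ are all distinct, since $e$ can be read off within sup-distance $2r$ of the flipped site. Cauchy–Schwarz and (6) give
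$$\sum_e c(e)(\nabla_eF)^2\le\frac{\operatorname{cap}(A,B)}{|\Lambda|\,w(\mathcal Y)}=O(e^{-\beta\Gamma}).\tag{7}$$

Applied to a single move, this shows that $\nabla_eF\to0$ whenever both ends of $e$ have energy below $\Gamma$. Now $F(\emptyset)\to0$, because $w(A)\sim Z$. So standard growth gives $F(Q)\to0$.

Apply (7) again, to the downhill moves from one gate $\zeta$ of each shape. In (a), $F(\zeta)=1$, so the gate contributes at least $(u-o(1))e^{-\beta\Gamma}$. In (b), it contributes
$$\big[uF(\zeta)^2+v(1-F(\zeta))^2-o(1)\big]e^{-\beta\Gamma}\ge\Big[\frac{uv}{u+v}-o(1)\Big]e^{-\beta\Gamma}.$$
Thus (6) is sharp.

Exits from $\mathcal S$ are uphill, so $w(\mathcal C)$ is at most their total conductance, which is $o(Z)$. Parts (a) and (b) now follow from (1).

### 3.3 Part (c)

Let $i=1$ if $M=\ell$, and $i=2$ otherwise. The hypothesis implies $|\Lambda|=O(e^{\beta E(Q)})$. By (2), a subcritical rectangle with a side $\ell+1$ has energy above $E(Q)$. So (4) gives $w(\mathcal S^\ell)\sim w(\mathcal S^{\ell+1})$. Using (6) with $b=\ell+1$, and then (1), we get $\bar\tau\ge(1-o(1))T/N_i$.

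For the upper bound, run the dynamics in a fixed large $m\times m$ box $W$ with empty exterior. Its capacity satisfies
$$\operatorname{cap}_W(\emptyset,\mathcal D_M)\ge(N_i-o(1))(m-C)^2e^{-\beta\Gamma},$$
with $C$ independent of $m$. To see this, we may assume that the capacity is $O(e^{-\beta\Gamma})$. Then, as above, the increments of the minimizer tend to 0 on moves below $\Gamma$. By standard growth, away from the boundary it tends to 0 at each $Q$, and to 1 after each downhill addition to a long-side gate. Summing over these gates as in §3.2 gives the bound.

From any $\xi\subset W$, some path reaches $\{\emptyset\}\cup\mathcal D_M$ without exceeding $E(\xi)+U-h$. First close $\xi$. If every rectangle has a side shorter than $\ell$, erase the rectangles one short row at a time; each row costs at most $h(\ell-2)<U-h$ and ends lower. Otherwise add a row to a rectangle with both sides at least $\ell$; this costs at most $U-h$ and ends lower. Close again and repeat until $W$ is full.

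It follows that the mean time spent at $\xi$ before absorption in $\{\emptyset\}\cup\mathcal D_M$, starting from $\xi$, is
$$w(\xi)/\operatorname{cap}_W(\xi,\{\emptyset\}\cup\mathcal D_M)=O(e^{\beta(U-h)}).$$
The time spent at $\xi$ is independent of the absorption point. So an excursion from $\emptyset$, conditioned to reach $\mathcal D_M$, does so in mean time $O(e^{\beta(U-h)})$.

Choose $e^{\beta(U-h)}\ll t_1\ll t_2\ll\min(T,1/\rho)$. The first excursion starts at rate $m^2\rho$ and succeeds with probability $\operatorname{cap}_W(\emptyset,\mathcal D_M)/(m^2\rho)$. Hence the box reaches $\mathcal D_M$ by time $t_1+t_2$ with probability at least $(N_i-o(1))(m-C)^2e^{-\beta\Gamma}t_2$.

Glauber dynamics is attractive and $\mathcal D_M$ is increasing. From any initial state, the torus process dominates $(1-o(1))|\Lambda|/m^2$ independent boxes started empty. So it reaches $\mathcal D_M$ within time $t_1+t_2$ with probability at least $(N_i-o(1))(1-C/m)^2t_2/T$. Iterating gives $\bar\tau\le(1+o(1))(1-C/m)^{-2}T/N_i$. Let $m\to\infty$. $\square$

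## 4. Proof of Theorem 2

### 4.1 Two preliminary estimates

Let $\mathcal T_j$ be the analogue of $\mathcal T$ with $j$ particles. Put $Z_j=w(\mathcal T_j)$, $Z=Z_n$, and $\pi_j=w/Z_j$ on $\mathcal T_j$. Counting configurations with a marked particle gives
$$\rho\,(|\Lambda|-5j)\,Z_{j-1}\le jZ_j\le\sum_\xi|\xi|\,w(\xi)\,Z_{j-|\xi|}.\tag{8}$$
On the left we insert an isolated particle. On the right we remove the cluster $\xi$ of the marked particle.

For $j=n-O(1)$, the left inequality gives $Z_{j-1}\le(1+o(1))Z_j$. By (3), the right side is then $(1+o(1))\rho|\Lambda|Z_{j-1}$. Hence
$$Z_{n-s}\sim Z\qquad\text{for each fixed }s.\tag{9}$$
So (4) holds for $\mathcal T$, up to a factor $1+o(1)$, when $|\xi|$ is bounded. Also, by translation invariance, a given site is occupied with $\pi_j$-probability $O(\rho)$.

**Lemma 4.** (i) Suppose $\xi$ has $j\ge2$ clusters, each of at most $k$ sites, and $|\xi|>k$. Then $E(\xi)\ge\hat\Gamma+(j-2)U$. If $E(\xi)=\hat\Gamma$, then $|\xi|=k+1$ and both clusters are tight.

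(ii) A disconnected $k$-site set of energy at most $\Gamma+U$ is reachable.

*Proof.* Let $\gamma=2U/\ell-h>0$. Then $\hat\Gamma=E(Q)+E_2=2\Delta+(k-1)\gamma$. Also $\Delta-\gamma\ge U$, strictly if $\ell\ge3$.

For $m\le(\ell-1)^2$, concavity of the square root gives $E_m\ge\Delta+(m-1)\gamma$. If all clusters are this small, then
$$E(\xi)\ge\hat\Gamma+(j-2)(\Delta-\gamma)+(|\xi|-k-1)\gamma .$$
This proves (i) in this case. For $|\xi|=k$, the right side is $\Gamma+(j-1)(\Delta-\gamma)>\Gamma+U$, where we use that $j=3$ if $\ell=2$. So this case does not occur in (ii).

Otherwise the largest cluster has $m>(\ell-1)^2$ sites. If $m=k$, then (i) follows from (3). If $m<k$, then $E_m=E(Q)+h(k-1-m)$. By (3), the other clusters have energy at least $E_2+(j-2)U$ as soon as they hold two particles in total. This gives (i), including the equality case. In (ii), it leaves only $Q$ and one isolated particle, which can walk to $Q$. $\square$

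By (i) and (9),
$$w(\mathcal T\cap\{D<r_0\})\le C|\Lambda|Z\sum_{j=2}^{k+1}r_0^{2j-2}e^{-\beta(\hat\Gamma+(j-2)U)}=O\big(|\Lambda|Ze^{-\beta(\hat\Gamma-U)}\big).$$
This proves the existence claim in Theorem 2.

### 4.2 Upper bound on the capacity

Put $\Omega=|\Lambda|Ze^{-\beta\hat\Gamma}$. Let $g(d)$ be $\log(r_0/d)/\log(r_0/2k)$, truncated to $[0,1]$. Take $f=g(D)$ on $\mathcal T$, and $f=1$ off $\mathcal T$.

*Moves from $\sigma\in\mathcal T$ to $\sigma'\notin\mathcal T$.* Take the cluster of $\sigma\cup\sigma'$ in which the move occurs, and let $\xi,\xi'$ be its intersections with $\sigma,\sigma'$. Then $|\xi|\ge k$.

If $|\xi|>k$, a connected subset of $k+2$ sites of this cluster shows that $D(\sigma)\le k+1$. So $f$ does not change. If $|\xi|=k$, then $\xi'$ is not reachable, while $\xi$ is reachable or disconnected. By Lemma 4(ii), one of the two has energy above $\Gamma+U$, hence at least $\Gamma+2U>\hat\Gamma$. These moves contribute $O(e^{-\delta\beta}\Omega)$.

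*Moves within $\mathcal T$, with $f(\sigma)>f(\sigma')$.* Let $Y$ attain $D(\sigma)$, and let $Y'$ be its image under the move. Then
$$0<f(\sigma)-f(\sigma')\le g(d(Y))-g(d(Y'))\le\frac C{\beta\,d(Y)},\qquad2k-1<d(Y)<r_0 .$$
In particular, the moving particle belongs to $Y$. Let $\xi$ be the union of the $j\ge2$ clusters of $\sigma$ that meet $Y$. For given cluster shapes, there are $O(|\Lambda|d^{2j-3})$ choices of $\xi$, $Y$ and the move with $d(Y)\in[d,d+1)$. These shapes therefore contribute at most
$$C|\Lambda|Z\,e^{-\beta E(\xi)}\,\beta^{-2}\sum_{1\le d\le r_0}d^{2j-5}.$$
By Lemma 4(i) and $r_0^2=e^{\beta U}$, this is $O(\Omega/\beta^2)$ unless $j=2$ and $E(\xi)=\hat\Gamma$.

In that case the bound is $O(\Omega/\beta)$, and $Y=\xi$ consists of two tight clusters. At a cost $o(\Omega/\beta)$, we may discard bounded $d$, backgrounds that come within distance 2 of $\xi$, and uphill moves.

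A remaining move in a cluster of two or more sites preserves that cluster's bounding rectangle. To see this, say the move is horizontal. The cluster is tight before and after, so the particle is alone in its row. It therefore has a vertical neighbour, and its old column stays occupied. The total number of rows and columns is unchanged, so no new column appears.

Thus only the moves of an isolated particle $y$ matter. The other cluster is then tight and reachable, hence protocritical. Place it at the origin. The step $y\to y+e_s$, for $s=1,2$, changes $d(Y)$ by $y_s/|y|+O(1/|y|)$. So each of the $N$ shapes contributes at most
$$\frac{(1+o(1))\,\Omega}{\log^2r_0}\sum_{1\le|y|\le r_0+C}\big(|y|^{-2}+O(|y|^{-3})\big)\sim\frac{2\pi\Omega}{\log r_0}=\frac{4\pi\Omega}{\beta U}.$$
We conclude that
$$\operatorname{cap}\big(A,\mathcal T^c\cup\{D\le2k\}\big)\le(1+o(1))\,Z/\hat T.\tag{10}$$

### 4.3 Lower bound by averaging

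Fix $M\ge\ell$, and let $f=1-\psi$ for the target $\mathcal D_M\subset\mathcal T^c$. Fix $0<\varepsilon<\Delta-U$, and define two radii by
$$r_1^2=e^{\beta(U+\varepsilon)},\qquad\rho\,r_2^2=\sqrt{\min(n,\beta)}.$$
Then $r_1\ll r_2\ll\sqrt{|\Lambda|}$ and $\rho r_2\to0$.

Let $W$ be a fixed square centred at the origin, large enough that all droplets below lie well inside it. A *pattern* is a set of at most $M^2$ sites that meets $W$ and lies in the disc of radius $r_2+1$. A background $\eta$ is *clean* if the disc of radius $4r_2$ contains at most $\beta$ of its particles and meets none of its $k$-site clusters. By Markov's inequality and (9), this fails with probability $O(\rho r_2^2/\beta+r_2^2e^{-\beta\Gamma})=o(1)$.

With $x$ uniform in $\Lambda$ and $\eta$ drawn independently from $\pi_{n-|\xi|}$, put
$$F(\xi)=\mathbb E\big[f(x+(\xi\cup\eta));\ \eta\text{ clean},\ \operatorname{dist}(\eta,\xi)>1\big].$$
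For a move $e$ between patterns, let $G(e)^2$ be the corresponding expectation of $(\nabla f)^2$, with $\eta$ at distance greater than 1 from both patterns. Then $|\nabla_eF|\le G(e)+O(\rho)$.

The quantity $|\Lambda|Z_{n-|\xi|}\,c(e)G(e)^2$ is the part of $\mathcal E(f)$ carried by the moves $x+(e\cup\eta)$. By cleanliness, a move on the torus has at most $\beta^C$ such representations: choose the pattern among at most $\beta+M^2$ nearby particles, and then $x$ in $O(1)$ ways. So (10) gives
$$c(e)G(e)^2=O(e^{-\beta\hat\Gamma}/\beta),\qquad\sum_ec(e)G(e)^2\le\beta^Ce^{-\beta\hat\Gamma}.\tag{11}$$

Consider a random path of patterns of length $O(r_2)$ that uses $e$ on average $\theta(e)$ times. Summing increments,
$$|\mathbb EF(\text{end})-\mathbb EF(\text{start})|\le\sum_e\theta(e)G(e)+o(1).\tag{12}$$

For $i=1,2$, pick a uniform point of the planar annulus $r_i/2\le|y|\le r_i$. The unit cells crossed by the segment from the origin to this point form a lattice path. Call its part outside $W$ the *ray*, and call its last site $Y_i$. The atoms of $Y_i$ are $O(r_i^{-2})$.

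The ray uses the bond $\{y,y+e_s\}$ with probability at most $1/(2\pi)$ times the angle subtended by the dual edge. This angle is $|y_s|/|y|^2+O(|y|^{-2})$. Hence the ray satisfies
$$\sum\theta^2\le\frac{\log r_i}{2\pi}+O(1).\tag{13}$$

For random patterns, write $\xi\approx\xi'$ if $\mathbb EF(\xi)-\mathbb EF(\xi')\to0$.

**Lemma 5.** (i) The two ends of a fixed path with energies at most $\hat\Gamma$ are related by $\approx$.

(ii) So are the ends of a random path as in (12) with $\sum_e\theta(e)^2/c(e)\le e^{\beta(\hat\Gamma-\delta)}$.

(iii) $\xi\cup\{Y_2\}\approx\xi$, uniformly over patterns $\xi$ in the disc of radius $r_1+1$ with $|\xi|<M^2$.

*Proof.* Parts (i) and (ii) follow from (11), (12) and Cauchy–Schwarz.

For (iii), drop cleanliness at a cost $o(1)$, and regard $Y_2$ as part of the background. With $j=n-|\xi|$, this replaces $\pi_j$ by $(Z_j/Z_{j-1})X\,\pi_j$, where
$$X(\eta)=\rho^{-1}\sum_{z\text{ isolated in }\eta}\mathbb P(Y_2=z).$$
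By (9), a given site holds an isolated particle with probability $(1+o(1))\rho$. Two given sites do so with probability at most $(1+o(1))\rho^2$. Thus $\mathbb EX\to1$ and $\mathbb EX^2\le1+o(1)+O(1/(\rho r_2^2))$. So $X\to1$ in $L^2$, which suffices because $0\le f\le1$. $\square$

Let $\xi^+$ denote $\xi$ with an extra particle just outside $W$. If $E(\xi)\le\Gamma$, the position of this particle does not matter, by (i). If $\xi$ is fixed and nonempty and $E(\xi)<\Gamma$, then (iii), (ii) and (13) give
$$\xi\approx\xi\cup\{Y_2\}\approx\xi^+\approx\xi\cup\{Y_1\}.\tag{14}$$

By (14) and (i), consecutive nonempty sets of standard growth are related by $\approx$, up to $Q$ and again from the $\ell\times\ell$ square onwards. For a single site, $F\le n\,w(\mathcal T\setminus A)/(\rho|\Lambda|Z_{n-1})\to0$. For an $M\times M$ square, $F\to1$. Therefore
$$F(Q)\to0,\qquad F(\ell\times\ell)\to1.$$
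Now let $P$ be protocritical.

**Claim 1: $F(P^+)\to1$.** Let $\xi$ be tight with $k\le|\xi|<\ell^2$, so that $p(\xi)=4\ell$. We join $\xi^+$ to a tight set with one more site than $\xi$, without exceeding the energy $E(\xi)+\Delta$.

If $\xi$ is not a rectangle, it has a vacant site with two occupied neighbours. The extra particle walks there along the row of that site.

Otherwise $\xi=[1,a']\times[1,a]$ with $a'\ge a+2$, up to symmetry. Bring the extra particle to $(a'-1,a+1)$. Consider the track that runs up column $a'$ and then left along row $a+1$. It carries $a+1$ particles with one gap. Advance them one at a time, closing the gap from front to back before the leader moves again, until all lie on top of the remaining rectangle. At any time there is at most one gap, and at most one of these particles is at the corner. So they have at least $2a-1$ bonds, as they did in $\xi^+$. They finish with $2a+1$ bonds.

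Since $E_m<\Gamma$ for $k<m\le\ell^2$, Lemma 5(i) and (14) let us iterate up to the $\ell\times\ell$ square. This proves the claim.

**Claim 2: $\mathbb EF(P\cup\{Y_1\})\to0$.** Keep a particle at $Y_1$. Follow a path of bounded length and energy at most $\Gamma+U$ from $P$ to a critical droplet, and on to $Q^+$. Then send the detached particle along an independent ray to $Y_2$. Discard the event, of probability $O(1/r_1)$, that this ray hits $Y_1$.

Along this path $c(e)\ge e^{-\beta(\hat\Gamma+U)}$. Because $Y_1$ has atoms $O(r_1^{-2})$, we also have $\sum\theta^2=O(\beta/r_1^2)$. So Lemma 5(ii) applies, and together with (iii) and (14) it gives
$$P\cup\{Y_1\}\approx Q\cup\{Y_1,Y_2\}\approx Q\cup\{Y_1\}\approx Q .$$
This proves the claim. It is this step that produces $U$ in the prefactor.

Apply (12), (13) and Cauchy–Schwarz to the ray from $P^+$ to $P\cup\{Y_1\}$. The two claims give
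$$\sum_eG(e)^2\ge\frac{2\pi-o(1)}{\log r_1},$$
where $e$ runs over the moves of the extra particle outside $W$. Each of these has $c(e)=e^{-\beta\hat\Gamma}$.

Take one $P$ of each shape. The resulting moves on the torus are distinct, because $x+P$ is the only $k$-site cluster near the moving particle. Thus $\mathcal E(f)\ge(2\pi-o(1))N\Omega/\log r_1$. Letting $\varepsilon\downarrow0$,
$$\operatorname{cap}(A,\mathcal D_M)\ge(1-o(1))\,Z/\hat T .$$
Together with (10), monotonicity of capacity and (1), this proves Theorem 2(a) and the first sentence of (b).

### 4.4 The mean time to reach $\mathcal D_M$

Let $\ell\le M\le2\ell-3$ and $n\le e^{\delta_0\beta}$, with $\delta_0$ small. Then no cluster winds around the torus. By (1), it remains to show $\sum w\psi\le(1+o(1))Z$.

A *cross* is a pair of perpendicular intersecting segments of $\ell$ and $M$ sites. A cluster is *ripe* if it contains a cross and has at least $M^2$ sites. Let $\mathcal G$ consist of the configurations with a ripe cluster.

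**Step 1: $w(\mathcal G^c)\sim Z$.** We first show that an unripe cluster $\xi$ with $|\xi|\ge2$ has $E(\xi)>\Delta$ and $E(\xi)\ge\delta|\xi|$. If $|\xi|<M^2$, this follows from $2U\sqrt m-hm>\Delta$, which holds for $1<\sqrt m<2\lambda-1$.

Suppose instead that $\xi$ has no cross. Let $a_x,a'_x$ be the lengths of its maximal horizontal and vertical segments through $x$. Then
$$E(\xi)=\sum_{x\in\xi}\big(U/a_x+U/a'_x-h\big).$$
For each $x$, either one length is below $\ell$ or both are below $M$. So every term is at least $U/(\ell-1)-h>0$. Moreover $E(a_x\times a'_x)>\Delta$, by (2) or by the previous case. Take a longest segment, say horizontal and of length $a$. The vertical segment through each of its sites $x$ contributes at least $E(a\times a'_x)/a>\Delta/a$. Hence $E(\xi)>\Delta$.

The left inequality of (8) also holds for configurations without ripe clusters. So lowering the particle number by one at most doubles their total weight. There are at most $C^m$ cluster shapes with $m$ sites. The fraction of $w(\mathcal G^c)$ carried by configurations with a non-isolated particle is therefore at most
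$$\sum_{\xi\text{ unripe},\ |\xi|\ge2}2^{|\xi|}w(\xi)=O(ne^{-\delta\beta})=o(1).$$
Since configurations of isolated particles lie in $\mathcal T\subset\mathcal G^c$, this proves Step 1.

**Step 2: a path from $\sigma\in\mathcal G$ to $\mathcal D_M$.** Take an $M\times M$ square $S$ containing the cross of a ripe cluster. Order the sites of $S$ as follows: the cross, then the $M-\ell$ sites prolonging its short arm, then the rest. Order each of the last two groups by increasing distance from the crossing. Sites in these groups have at least one and at least two earlier neighbours, respectively.

Let $v$ be the first vacant site, and let $S'$ be the set of sites up to and including $v$. Let $\xi$ be the cluster of $\sigma\cup\{v\}$ containing $S'$. Since $|\xi|>M^2$, some extreme site of $\xi$ lies outside $S$ and has at most two neighbours in $\xi$.

Among the sites of $\xi\setminus S'$ with at most two neighbours in $\xi$, choose $z$ whose removal cuts off the fewest sites from $S'$. It cuts off none. Otherwise the piece cut off would be attached by a single bond, and its lexicographically first or last site would be a better choice.

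Move the vacancy from $v$ to $z$ along a path in $\xi$. The cluster remains ripe, so we can repeat until $S$ is full. A round that prolongs the arm raises the energy by at most $3U$ on the way and at most $U$ in the end. For any other round the bounds are $2U$ and $0$. So the energy never exceeds
$$E(\sigma)+(M-\ell+2)U\le E(\sigma)+(\ell-1)U.$$

The path has length at most $M^2n$. Each configuration on it differs from $\sigma$ at boundedly many sites, all within distance $n+1$ of one of its particles. Hence each move is used by at most $n^C$ paths. By Cauchy–Schwarz, every $\phi$ vanishing on $\mathcal D_M$ satisfies
$$\sum_{\mathcal G}w\phi^2\le n^Ce^{\beta(\ell-1)U}\,\mathcal E(\phi).$$

**Step 3: truncation.** Take $\phi=\psi\wedge s$ with $0<s\le1$. Harmonicity of $\psi$ gives
$$\mathcal E(\phi)\le\mathcal E(\phi,\psi)=s\operatorname{cap}(A,\mathcal D_M)=O(snZe^{-\beta\Gamma}).$$
Since $h<U/(\ell-1)$, we have $\Gamma>(\ell-1)U$. So $w(\mathcal G\cap\{\psi\ge s\})\le n^Ce^{-\delta\beta}Z/s$.

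The whole state space has weight at most $e^{C_1\beta n}Z$ for some constant $C_1$. Use this bound for $s\le e^{-2C_1\beta n}$, and integrate the previous one over larger $s$. We obtain
$$\sum_{\mathcal G}w\psi\le o(Z)+\beta n^Ce^{-\delta\beta}Z=o(Z)$$
for small $\delta_0$. With Step 1, this completes the proof of Theorem 2. $\square$

## 5. The remaining counterexamples

This section is not used in the proofs above.

### 5.1 The volume condition in Theorem 1(c)

Take $b=\ell$, $A=\mathcal S$, $M>\ell$ and $T\asymp e^{\beta(U-h)}$, which [5] allows. I show that $\liminf\bar\tau(A,\mathcal D_M)/T>1/N_2$.

Let $S$ be an $\ell\times\ell$ square, so that $E(S)=\Gamma-h(\ell-1)$. Let $\mathcal Y$ consist of the $\eta\in\mathcal S$ farther than $r$ from $S$. Start from $S\cup\eta$, with $\eta$ drawn from $w$ conditioned on $\mathcal Y$.

While the configuration has the form $\xi\cup\eta$ with $\xi\subset S$ and $\eta\in\mathcal Y$, it avoids $\mathcal D_M$ and its two parts move independently. It loses this form at a rate at most $4\ell e^{-\beta(U-h)}$ plus the rate at which $\eta$ alone would leave $\mathcal Y$. By (4) and §3.1, the stationary mean of this bound is $O(1/T+\rho)=O(1/T)$. By Jensen's inequality, the form therefore survives until time $T$ with probability at least $\delta$, whatever the trajectory of $\xi$.

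In each unit of time, $\xi$ erases its top row with probability at least $\delta e^{-\beta h(\ell-1)}$, and the configuration is then in $\mathcal S$. Since $Te^{-\beta h(\ell-1)}\to0$,
$$\sum_{\eta\in\mathcal Y}w(S\cup\eta)\,\psi(S\cup\eta)\ge\delta Z\,e^{-\beta E(S)}\,Te^{-\beta h(\ell-1)}=\delta Z/|\Lambda|.$$
Summing over $S$ and adding $w(A)$ gives $\sum w\psi\ge(1+\delta)Z$. The first paragraph of §3.3 still gives $\operatorname{cap}(A,\mathcal D_M)\le(N_2+o(1))Z/T$. The claim follows from (1).

### 5.2 The printed Kawasaki theorem

Let $\ell\ge3$, and let $n\to\infty$ so slowly that $n\rho L_\beta^2\to0$. Then $n=e^{o(\beta)}$. By Step 1 of §4.4, the configurations whose clusters have at most $k$ sites have weight $(1+o(1))Z$, almost all of it on configurations of isolated particles. Two such particles share a box of side $L_\beta$ with probability $O(n\rho L_\beta^2)$. The same holds with $n-O(1)$ particles.

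Thus $w(\mathcal S_1)\sim w(\mathcal S_k)\sim w(\mathcal S_k\cup\tilde{\mathcal C})\sim Z$. The set $A=\mathcal S_1$ is admissible both in [5] and in Theorem 2. So the mean time to reach $\mathcal D_\ell$ has the factor $U$, where [5] states $\Delta$.

For the other printed target, take $A=\mathcal S_k$. Place $Q$ with its lower left corner at the origin, and one particle anywhere in $[2\ell,L_\beta/2]^2$. Let a second particle jump from $(L_\beta,0)$ to $(L_\beta-1,0)$. For a typical background, this move leaves $\mathcal S_k$ without producing a protocritical droplet. It therefore enters $\mathcal S_k^c\setminus\tilde{\mathcal C}$.

The pattern has energy $E(Q)+2\Delta=\hat\Gamma+U$, so these moves and their translates have total conductance at least $\delta L_\beta^2e^{-\beta U}\Omega$. By (1), the mean time is at most
$$e^{-\beta(\Delta-U-o(1))}\,e^{\beta\hat\Gamma}/|\Lambda|,$$
which is exponentially smaller than the printed value. Step 7 of the upper bound in [5] omits the factor of order $L_\beta^2$ that counts the positions of a free particle.

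## Credits

That the equilibrium potential is flat below the saddle is standard in fixed volumes [6, 4]; here it is applied after averaging. Comparison with independent boxes is a standard use of attractiveness, as in [7]. Motion along the border of a droplet comes from [8, 4]. The random ray is an instance of the method of random paths [9]. Step 2 of §4.4 is a canonical-path estimate in the style of [2], and Step 3 is the classical truncation method.
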